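# The minimax regret of sparse linear bandits with parameter noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Carpentier and Munos studied linear bandits on the unit ball of $\mathbb R^K$ with an $S$-sparse parameter that is perturbed by bounded noise. They obtained regret $O(S\sqrt n\log K)$ and asked whether order $\sqrt{Sn}$ is attainable without knowing $S$. We give an algorithm that knows neither $S$ nor $n$ and has regret
$$O\Big(\min\big\{n,\ \sqrt{Sn}+n^{1/3}(S\Lambda)^{2/3}\big\}\Big),\qquad \Lambda=\frac{\log(16K/S)}{\log\log(16K/S)}.$$
The algorithm allows arbitrary dependence between the noise coordinates. In that class the bound is minimax optimal up to a universal constant, for all $n$ and all $2\le S\le K$. For independent coordinates, as in the original model, the minimax regret is $\Theta(\sqrt{Sn})$, with no logarithmic factor, once $n\ge S\Lambda^4$. It is sublinear in $n$ if and only if $n\gg S\Lambda$.

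## 1. Introduction

### 1.1 Model

In round $t$ the learner picks $x_t$ in the Euclidean unit ball of $\mathbb R^K$ and observes
$$r_t=\langle x_t,\theta+\eta_t\rangle .$$
The noise vectors $\eta_t$ are i.i.d. and have mean zero. We assume
$$\|\theta\|_0\le S,\qquad \|\theta\|\le B,\qquad |\eta_{t,k}|\le\sigma_k,\qquad \sum_k\sigma_k^2\le\sigma^2,$$
where $1\le S\le K$ and $B\ge\sigma>0$. The learner knows $K$, $\sigma$ and $B$. It does not know the noise law or the individual $\sigma_k$. The regret is
$$R_n=\sum_{t=1}^n\big(\|\theta\|-\langle x_t,\theta\rangle\big).$$
Carpentier and Munos [1] also assume that the coordinates of $\eta_t$ are independent. We call that case the *independent model*.

Norms are Euclidean, $\log$ is the natural logarithm, and $c,C$ denote positive universal constants. For $x\ge1$ put
$$\Lambda(x)=\frac{\log(16x)}{\log\log(16x)},\qquad \Lambda=\Lambda(K/S).$$
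The function $\Lambda(\cdot)$ is increasing and exceeds $1$. It satisfies
$$\Lambda(xy)\le(1+\log y)\Lambda(x)\qquad(x,y\ge1).\tag{1}$$

### 1.2 Previous results

The main theorem of [1] states that SL-UCB, given $n$ and upper bounds $\bar\theta_2,\bar\sigma_2$ on the signal and noise norms, satisfies
$$R_n\le118(\bar\theta_2+\bar\sigma_2)^2\log(2K/\delta)\,S\sqrt n$$
with probability at least $1-5\delta$. The authors suggest that order $\sqrt{S'n}$, suppressing logarithms, should be possible when a bound $S'\ge S$ is known. They leave open the case in which no such bound is available. To my knowledge, their theorem is still the best published bound for this model when $n\ll K$.

Without sparsity, Ezer, Peled-Cohen and Mansour [2] obtain regret $\widetilde O(K+\sqrt{Kn\operatorname{tr}\Sigma})$ for parameter noise with known covariance $\Sigma$. They also prove a lower bound that matches the leading term up to logarithms. Their upper bound is vacuous for $n\ll K$.

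With additive noise, the general sparse bound is $\widetilde O(\sqrt{SKn})$ [3]. The sparsity-agnostic bounds of [4, 5] are also polynomial in $K$. On the hypercube, under an $\ell_1$ constraint on $\theta$, the bound of [6] is $\widetilde O(S\sqrt n)$.

Adaptive compressed sensing of a *fixed* vector needs only $O(S\log\log K)$ measurements for constant accuracy [7, 8]. Those results do not apply here, because the measured vector is redrawn in every round. Theorem 2 shows that such a dependence on $K$ is impossible in our model.

### 1.3 New results

**Theorem 1.** For every integer $\lambda\ge1$ there is an algorithm, with inputs $K,\sigma,B,\lambda$ only, such that for all $n$ and $S$ and every instance as above,
$$\big(\mathbb E R_n^\lambda\big)^{1/\lambda}\le C\Big[\sigma\sqrt{\lambda Sn}+(\|\theta\|n)^{1/3}(\sigma\lambda S\Lambda)^{2/3}+\|\theta\|\,\lambda S\Lambda\log^2(2B/\sigma)\Big].$$

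Taking $\lambda=1$ bounds the expected regret. Taking $\lambda=\lceil\log(1/\delta)\rceil$ and applying Markov's inequality gives the same bound, multiplied by $\mathrm e$, with probability at least $1-\delta$.

At unit scale $\sigma=B=1$ we also have $R_n\le2n$. The third term is then at most a constant times $n^{1/3}(\lambda S\Lambda)^{2/3}$ whenever $\lambda S\Lambda\le n$. So the bound becomes
$$C\min\big\{n,\ \sqrt{\lambda Sn}+n^{1/3}(\lambda S\Lambda)^{2/3}\big\}.\tag{2}$$
This is at most $C\sqrt{\lambda\Lambda Sn}\le C\sqrt{Sn}\,\log(2K/\delta)$. Up to constants, it therefore improves on [1] by a factor of at least $\sqrt S$ for all $n,S,K,\delta$. For $n\ge\lambda S\Lambda^4$ it does not depend on $K$ at all.

Let $\mathcal R(n,S,K)$ be the minimax expected regret for $\sigma=B=1$, and let $\mathcal R_{\rm ind}(n,S,K)$ be the same quantity in the independent model. In these definitions the learner may know $n$ and $S$.

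**Theorem 2.** For all $n\ge1$ and $2\le S\le K$,
$$\mathcal R(n,S,K)\asymp\min\big\{n,\ \sqrt{Sn}+n^{1/3}(S\Lambda)^{2/3}\big\}$$
with universal constants, and
$$c\min\big\{n,\ \sqrt{Sn}+S\Lambda+n^{1/3}\Lambda^{2/3}\big\}\le\mathcal R_{\rm ind}(n,S,K)\le\mathcal R(n,S,K).$$

For the model of [1] this has three consequences.

- $\mathcal R_{\rm ind}\asymp\sqrt{Sn}$ whenever $n\ge S\Lambda^4$, and this rate is attained without knowing $S$. This answers the question of [1].
- $\mathcal R_{\rm ind}=o(n)$ if and only if $n/(S\Lambda)\to\infty$.
- For each fixed $S\ge2$, the rate is $\min\{n,\sqrt n+n^{1/3}\Lambda^{2/3}\}$ for all $n$ and $K$. In particular, the threshold $\Lambda^4$ cannot be lowered.

In the independent model a gap remains when $S$ is large and $S\Lambda\ll n\ll S\Lambda^4$. There the two bounds differ by a factor $O(\min\{S^{2/3},\Lambda^{1/3}\})$.

### 1.4 Method

We isolate coordinates by random hashing, as in [7]. We then bisect with geometrically decreasing budgets, as in compressive binary search [9]. The new difficulty is that bisection never removes the noise carried by the signal coordinate itself.

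Two devices overcome this. An exit-time test detects a coordinate at a cost linear, rather than quadratic, in its own noise-to-signal ratio. An amplitude code then reads about $\log\log(K/S)$ bits of its index at a time. This rate parallels the double-logarithmic capacity of noncoherent fading channels [10].

A residual test removes the need to know $S$. The curvature of the ball converts estimation error into regret, as in [11].

### 1.5 Conventions for the upper bound

In Sections 2–5 we rescale so that $\sigma=1$, and put $b=\log_2(2B)\ge1$.

To *query* $v\in\mathbb R^K$ means to play $v/\|v\|$ and multiply the reward by $\|v\|$. If $v=0$, play $0$. The answer is $\langle v,\theta+\eta_t\rangle$.

Query times are determined by the past, so successive queries meet i.i.d. noise vectors. Every subroutine call uses fresh randomness. "Random signs" are independent and uniform on $\{\pm1\}$.

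## 2. Locating one coordinate

**Lemma 3.** Let $\tau>0$, $p\in(0,1]$, $N\ge1$, and let $G\subseteq[K]$ with $|G|\le N$. There is a procedure $\mathrm{Locate}(G,\tau,p,N)$ that always makes at most $C(p^{-2}+\Lambda(N)/p)$ queries and returns at most one index. Suppose some $i\in G$ satisfies
$$|\theta_i|\ge\max\{\tau,p\sigma_i\},\qquad \theta_k=0\ \text{ for }k\in G\setminus\{i\},\qquad\sum_{k\in G\setminus\{i\}}\sigma_k^2\le\tau^2/p^2 .$$
Then the procedure returns $i$ with probability at least $15/16$.

**Proof.** Set
$$\kappa=10^{-3},\qquad q=\lceil16(\log 16N)^{1/5}\rceil,\qquad J=\Big\lceil\frac{4\log 16N}{\log q}\Big\rceil,$$
$$D=(13/p)^2,\qquad \ell=\Big\lceil\frac4{\kappa p}\Big\rceil,\qquad Q=\Big\lceil\log_2\frac{16\ell D^{2q}}{\kappa p^2}\Big\rceil .$$
For $1\le r\le Q$ set
$$\ell_r=\Big\lceil\frac{2^{-r/4}}{\kappa^3p^2}+\frac Q{\kappa p}\Big\rceil,\qquad h_r=\kappa2^{-r/4}\tau\ell_r .$$

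*Stage 1: bisection.* Draw independent fair bits $\omega_{r,k}$ and let $G_0=G$. For $r=1,\dots,Q$:

1. Let $A_r=\{k\in G_{r-1}:\omega_{r,k}=1\}$.
2. Draw random signs $g_k$, and query the same vector $\sum_{k\in A_r}g_ke_k$ a total of $\ell_r$ times.
3. If some partial sum of the answers exceeds $h_r$ in absolute value, put $G_r=A_r$. Otherwise put $G_r=G_{r-1}\setminus A_r$.

*Stage 2: amplitude coding.* Give the elements $k\in G$ codewords $(c_1(k),\dots,c_J(k))\in\{0,\dots,q-1\}^J$ at pairwise Hamming distance at least $J/2$. These can be chosen greedily. Indeed, a ball of radius less than $J/2$ has at most $2^Jq^{J/2}$ points, and $(\sqrt q/2)^J\ge q^{J/4}\ge N$. Put $c_0(k)=0$.

For each block $j=0,\dots,J$, draw random signs and query $\sum_{k\in G_Q}g_kD^{c_j(k)}e_k$ a total of $\ell$ times. Let $Y_j$ be the largest absolute answer in block $j$.

For $j\ge1$, round $\log_D(Y_j/Y_0)$ to the nearest integer, using $0$ if it is undefined. Return an element of $G$ whose codeword is nearest to the resulting word. If $G$ is empty, return nothing.

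*Cost.* We have $J\le C\Lambda(N)$ and $Q\le Cq\log(2/p)$. Hence
$$Q^2\le C\big(q^4+\log^4(2/p)\big)\le C\big(\Lambda(N)+1/p\big).$$
The number of queries is
$$\sum_r\ell_r+(J+1)\ell\le C\big(p^{-2}+Q^2/p+J/p\big)\le C\big(p^{-2}+\Lambda(N)/p\big).$$

*Analysis of Stage 1.* Write $a=|\theta_i|$ and $Z_t=\theta_i+\eta_{t,i}$, so that $|Z_t|\le2a/p$. Define
$$G_r^*=\{k\in G:\omega_{r',k}=\omega_{r',i}\text{ for all }r'\le r\},\qquad \nu_r=\sum_{k\in G_r^*\setminus\{i\}}\sigma_k^2 .$$
Then $\mathbb E\nu_r\le2^{-r}\tau^2/p^2$.

Condition on the bits and on a history in which $G_{r-1}=G^*_{r-1}$. Let $V_t$ be the contribution of $A_r\setminus\{i\}$ to the first $t$ answers of step $r$. Given the signs, $V_t$ is a centered random walk. Averaged over the signs, its step variance is at most $\nu_{r-1}$, whatever the dependence between coordinates. Kolmogorov's maximal inequality gives
$$\mathbb P\big(\max_{t\le\ell_r}|V_t|>h_r\big)\le\ell_r\nu_{r-1}/h_r^2 .$$
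The expectation of the right side is at most $2\cdot2^{-r/2}/(\kappa^2p^2\ell_r)\le2\kappa2^{-r/4}$.

Let $W_t$ be the sum of the first $t$ values of $Z$ in this step, and let $T$ be the first time that $|W_t|>2h_r$. By Wald's identity,
$$a\,\mathbb E(T\wedge\ell_r)=|\mathbb EW_{T\wedge\ell_r}|\le2h_r+2a/p .$$
Since $a\ge\tau$, it follows that
$$\mathbb P(T>\ell_r)\le\frac{2h_r}{\tau\ell_r}+\frac2{p\ell_r}\le2\kappa2^{-r/4}+\frac{2\kappa}Q .$$

If $\max_t|V_t|\le h_r$ and $T\le\ell_r$, then the threshold is crossed exactly when $i\in A_r$. In that case $G_r=G_r^*$. Summing over the first step at which this fails,
$$\mathbb P(G_Q\ne G_Q^*)\le4\kappa\sum_{r\ge1}2^{-r/4}+2\kappa\le24\kappa .$$

*Analysis of Stage 2.* Call a block *good* if both of the following hold:

- $|Z_t|\ge a/2$ in at least one of its rounds;
- the coordinates other than $i$ contribute at most $\tau/4$ in absolute value to each of its answers.

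From $a\le\mathbb E|Z_t|\le a/2+(2a/p)\,\mathbb P(|Z_t|\ge a/2)$ we get $\mathbb P(|Z_t|\ge a/2)\ge p/4$. So the first condition fails with probability at most $\mathrm e^{-p\ell/4}\le\kappa$.

By Chebyshev's inequality, the probability that $G_Q=G_Q^*$ and the second condition fails is at most $16\ell D^{2q}\,\mathbb E\nu_Q/\tau^2\le\kappa$.

Now apply Markov's inequality to the number of bad blocks. Outside an event of probability $24\kappa+2\kappa+8\kappa<1/16$, we have $G_Q=G_Q^*$, block $0$ is good, and fewer than $J/4$ of the other blocks are bad.

For a good block, $Y_j/D^{c_j(i)}\in[a/4,\,3a/p]$. So if blocks $0$ and $j$ are both good, then $Y_j/Y_0$ is within a factor $12/p<\sqrt D$ of $D^{c_j(i)}$, and rounding recovers $c_j(i)$. Fewer than $J/4$ symbols are wrong, so the decoder returns $i$. ∎

## 3. Estimation with known sparsity

For an integer $1\le s\le K$ and $0<\varepsilon\le1$, define
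$$M(s,\varepsilon)=\frac s{\varepsilon^2}+s\Lambda(K/s)\Big(\frac1\varepsilon+b\Big).$$

**Lemma 4.** There is a procedure $\mathrm{Estimate}(s,\varepsilon)$ that always makes at most $CM(s,\varepsilon)$ queries. If $\|\theta\|_0\le s$, its output satisfies $\mathbb E\|\hat\theta-\theta\|^2\le C\varepsilon^2$.

**Proof.** Put $\tau=\varepsilon/\sqrt s$ and $j_*=\lceil\log_2(B/\varepsilon)\rceil$. The procedure has four steps.

1. For each $j=0,\dots,j_*$, put $p_j=\min\{1,2^j\varepsilon\}$. Partition $[K]$ uniformly at random into $64s$ cells whose sizes differ by at most one. Each cell has at most $K/s$ elements. Run $\mathrm{Locate}(G,p_j/\sqrt s,p_j,K/s)$ on every cell $G$, and let $L_j$ be the set of outputs. Put $L=\bigcup_jL_j$ and $j(k)=\min\{j:k\in L_j\}$, with $j(k)=\infty$ for $k\notin L$.
2. Query $e_k$ once for each $k\in L$, and call the answer $z_k$. Set $z_k=0$ for $k\notin L$.
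3. Query $m=\lceil\tau^{-2}\rceil$ independent vectors $g_t$, each with random signs on $L$ and zeros elsewhere. With answers $y_t$, set
$$\tilde\theta_k=z_k+\frac1m\sum_{t=1}^m g_{t,k}\big(y_t-\langle g_t,z\rangle\big).$$
4. Output $\hat\theta_k=\tilde\theta_k$ if $k\in L$ and $|\tilde\theta_k|\ge2^{j(k)}\tau$. Otherwise output $\hat\theta_k=0$.

*Cost.* At most $b+1$ levels have $p_j=1$. Hence $\sum_jp_j^{-2}\le C(\varepsilon^{-2}+b)$ and $\sum_jp_j^{-1}\le C(\varepsilon^{-1}+b)$. Also $|L_j|\le64s$. The cost bound now follows from Lemma 3.

*Detection.* Let $i$ be in the support and put $d_i=\max\{\sigma_i,s^{-1/2}\}$. Any other given index shares the cell of $i$ with probability at most $1/(64s)$. So with probability at least $1-2/64$, that cell contains no other support index, and its other coordinates satisfy $\sum\sigma_k^2\le1/s$. Lemma 3 then gives
$$|\theta_i|\ge2^j\varepsilon d_i\quad\Longrightarrow\quad\mathbb P(i\notin L_j)\le1/8.\tag{3}$$
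The sets $L_j$ are independent.

*Accuracy on $L$.* Condition on steps 1 and 2. The vector $\xi_t=(\theta-z+\eta_t)_L$ has norm at most $2$. For $k\in L$, the terms $g_{t,k}\langle g_t,\xi_t\rangle$ are i.i.d., with mean $\theta_k-z_k$ and fourth moment at most $3\cdot2^4$. Thus, conditionally,
$$\mathbb E(\tilde\theta_k-\theta_k)^4\le C/m^2\le C\tau^4.\tag{4}$$

*Zero coordinates.* If $k\in L$ and $\theta_k=0$, then $\hat\theta_k^2\le\tilde\theta_k^4/(4^{j(k)}\tau^2)$. By (4), these coordinates contribute at most $\sum_j64s\cdot C4^{-j}\tau^2\le C\varepsilon^2$ to the risk.

*Support coordinates.* The thresholding rule gives
$$|\hat\theta_i-\theta_i|\le|\tilde\theta_i-\theta_i|\,\mathbf 1_{i\in L}+\min\{|\theta_i|,2^{j(i)}\tau\}.$$
By (4), the first terms contribute at most $Cs\tau^2=C\varepsilon^2$.

For the second terms, let $n_i$ be the number of levels $j\in\{0,\dots,j_*\}$ that satisfy the hypothesis of (3). These levels form an initial segment, so $\mathbb P(j(i)\ge j)\le8^{-j}$ for $j\le n_i$. Therefore
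$$\mathbb E\min\{\theta_i^2,4^{j(i)}\tau^2\}\le\sum_{j<n_i}4^j8^{-j}\tau^2+8^{-n_i}\theta_i^2\le2\tau^2+4^{-n_i}\theta_i^2 .$$
If $n_i\le j_*$, then $4^{-n_i}\theta_i^2\le\varepsilon^2d_i^2$. Otherwise $4^{-n_i}\theta_i^2\le\varepsilon^2\theta_i^2/B^2$. Over the support, $\sum d_i^2\le2$ and $\sum\theta_i^2\le B^2$. So these expectations sum to at most $5\varepsilon^2$. ∎

## 4. Estimation with unknown sparsity

For a real random variable write $\|X\|_{L^\lambda}=(\mathbb E|X|^\lambda)^{1/\lambda}$.

**Lemma 5.** For $0<\varepsilon\le1$ there is a procedure $\mathrm{Certify}(\varepsilon,\lambda)$, which does not use $S$, whose output $w$ and number of queries $T$ satisfy
$$\big\|\,\|w-\theta\|^2\,\big\|_{L^\lambda}\le C\varepsilon^2,\qquad\|T\|_{L^\lambda}\le C\lambda M(S,\varepsilon).$$

**Proof.** We use the following fact repeatedly. Among $2k$ independent events, each of probability at most $\alpha$, at least $k$ occur with probability at most $(4\alpha)^k$.

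The procedure runs stages $i=0,1,2,\dots$ until a candidate is accepted. Stage $i$ uses $s_i=\min\{2^i,K\}$ and $k_i=4\lambda2^i$.

*Candidate.* Run $\mathrm{Estimate}(s_i,\varepsilon/C_1)$ independently $2\lambda$ times. Choose the constant $C_1\ge1$ so that, when $s_i\ge S$, each result is within $\varepsilon/3$ of $\theta$ with probability at least $63/64$.

Let $w$ be a result that lies within $2\varepsilon/3$ of more than $\lambda$ of the results. If there is none, let $w=0$. This is the standard median trick. If more than $\lambda$ results are within $\varepsilon/3$ of $\theta$, then such a $w$ exists and $\|w-\theta\|\le\varepsilon$. When $s_i\ge S$, this happens with probability at least $1-16^{-\lambda}$.

*Test.* Perform $2k_i$ independent trials. In each trial, draw $g\sim\mathcal N(0,I_K)$, query it $\lceil\varepsilon^{-2}\rceil$ times, and subtract $\langle g,w\rangle$ from the mean answer. The result is
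$$Y=\langle g,\theta-w+\bar\eta\rangle,$$
where $\bar\eta$ is independent of $g$ and $\mathbb E\|\bar\eta\|^2\le\varepsilon^2$. The trial passes if $|Y|\le12\varepsilon$. Accept $w$ if at least $k_i$ trials pass.

Condition on $w$ and put $\rho=\|w-\theta\|$.

- If $\rho\le\varepsilon$, then $\mathbb EY^2\le2\varepsilon^2$, so a trial fails with probability at most $1/64$. Hence $w$ is rejected with probability at most $16^{-\lambda}$.
- If $\rho\ge\varepsilon$, the bound on the Gaussian density shows that a trial passes with probability at most
$$\mathbb P(\|\bar\eta\|>\rho/2)+\sqrt{2/\pi}\;\frac{24\varepsilon}\rho\le\frac{4\varepsilon^2}{\rho^2}+\frac{20\varepsilon}\rho\le\frac{24\varepsilon}\rho .$$
Hence $w$ is accepted with probability at most $(96\varepsilon/\rho)^{k_i}$.

*Error.* For $x\ge2$, the final output therefore satisfies
$$\mathbb P(\|w-\theta\|>96\varepsilon x)\le\sum_{i\ge0}x^{-4\lambda2^i}\le2x^{-4\lambda}.$$
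Integrating gives $\mathbb E\big(\|w-\theta\|/(96\varepsilon)\big)^{2\lambda}\le4^\lambda+2\cdot4^{-\lambda}\le5^\lambda$.

*Cost.* Stage $i$ costs at most $C\lambda\big(M(s_i,\varepsilon)+2^i\varepsilon^{-2}\big)$. By (1) and the monotonicity of $\Lambda(\cdot)$, this is at most
$$C\lambda\,\frac{2^i}S\Big(1+\max\big\{0,\log(S/2^i)\big\}\Big)M(S,\varepsilon).$$
Let $i_0=\lceil\log_2S\rceil$. Stages $0,\dots,i_0+d$ together cost at most $C\lambda2^dM(S,\varepsilon)$.

Each stage $i\ge i_0$ accepts with probability at least $1-2\cdot16^{-\lambda}\ge1-8^{-\lambda}$. So stage $i_0+d$ is reached with probability at most $8^{-d\lambda}$. Consequently
$$\mathbb ET^\lambda\le\big(C\lambda M(S,\varepsilon)\big)^\lambda\sum_{d\ge0}4^{-d\lambda},$$
which proves the cost bound. ∎

## 5. The bandit algorithm and proof of Theorem 1

Put $w_{-1}=0$. In phase $j=0,1,2,\dots$, let $\varepsilon_j=2^{-j}$ and run $\mathrm{Certify}(\varepsilon_j,\lambda)$. Call its output $w_j$ and its number of queries $T_j$.

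Before *each* query of phase $j$, play $w_{j-1}/\|w_{j-1}\|$ for
$$m_j=\big\lfloor\|w_{j-1}\|^2/\varepsilon_j^2\big\rfloor$$
rounds and ignore the rewards. When $m_j=0$ there are no such rounds.

**Analysis.** Let $\beta=\|\theta\|$. We may assume $\beta>0$. Phase $0$ has regret at most $2\beta T_0$.

Fix $j\ge1$. Write $w=w_{j-1}$, $\rho=\|w-\theta\|$ and $X_j=\max\{1,\rho/\varepsilon_j\}$. We claim that the regret incurred in phase $j$ during the first $n$ rounds is at most
$$10X_j^2\min\{\beta T_j,\ n\varepsilon_j^2/\beta\}.\tag{5}$$

A query has regret at most $2\beta$. If $w\neq0$, a round that plays $w/\|w\|$ has regret
$$\Delta=\frac\beta2\Big\|\frac w{\|w\|}-\frac\theta\beta\Big\|^2\le\min\{2\beta,\ 2\rho^2/\beta\}.$$
Hence $m_j\Delta\le(2\beta^2+2\rho^2)\Delta/\varepsilon_j^2\le8\beta X_j^2$. This proves the first bound in (5).

For the second bound, note that $\beta\le\|w\|+\rho\le2\varepsilon_jX_j\sqrt{m_j+1}$. So by time $n$ the phase has made at most $n/(m_j+1)\le4n\varepsilon_j^2X_j^2/\beta^2$ queries. Their regret is at most $8n\varepsilon_j^2X_j^2/\beta$. The other rounds contribute at most $2n\rho^2/\beta$. This proves (5).

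The variables $X_j$ and $T_j$ come from different calls of Certify, so they are independent. Lemma 5 gives $\|X_j^2\|_{L^\lambda}\le C$. Put $h=\lambda S\Lambda$. By (5), Lemma 5 and Minkowski's inequality,
$$\|R_n\|_{L^\lambda}\le C\beta hb+C\sum_{j\ge1}\min\Big\{\beta\big(\lambda S4^j+h2^j+hb\big),\ \frac{n4^{-j}}\beta\Big\}.$$
The term $hb$ is at most $h2^j$ for all but at most $b$ values of $j$. For those values it contributes at most $\beta hb^2$ in total.

For $x,y>0$, splitting each sum where its two terms cross gives
$$\sum_j\min\{x4^j,y4^{-j}\}\le C\sqrt{xy},\qquad\sum_j\min\{x2^j,y4^{-j}\}\le Cx^{2/3}y^{1/3}.$$
Therefore
$$\|R_n\|_{L^\lambda}\le C\big[\sqrt{\lambda Sn}+(\beta n)^{1/3}h^{2/3}+\beta hb^2\big].$$
Undoing the rescaling proves Theorem 1. ∎

## 6. Lower bounds

Throughout this section $\sigma=B=1$. Each proof fixes a learner and draws the instance from a prior.

The history $\mathcal H_t$ contains the learner's random seed and the first $t$ rewards. In two of the proofs we add side information, called *advice*, to this history. The learner is unchanged, so $x_t$ is always $\mathcal H_{t-1}$-measurable. We bound mutual information round by round using the chain rule, as in the sparse recovery lower bounds of [12].

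### 6.1 Tools

All variables named $U$, with any subscripts or primes, are independent and are redrawn in every round. They have density $\cos^2(\pi z/2)$ on $[-1,1]$. This density is at most $1$, and its Fisher information $\mathcal J=\int f'^2/f$ equals $\pi^2$.

Stam's inequality [13] states that $1/\mathcal J(X+Y)\ge1/\mathcal J(X)+1/\mathcal J(Y)$ for independent $X$ and $Y$. Also, every density with finite Fisher information satisfies $\sup f\le\frac12\int|f'|\le\frac12\sqrt{\mathcal J}$. So for a vector $a\ne0$,
$$\mathcal J\Big(\sum_ka_kU_k\Big)\le\frac{\pi^2}{\|a\|^2},\qquad\text{and }\sum_ka_kU_k\text{ has density at most }\frac\pi{2\|a\|}.\tag{6}$$

**Lemma 6.** If $W$ and $Y$ are independent and $|W|\le a$, then $I(W;W+Y)\le4a^2\mathcal J(Y)$.

**Proof.** We may assume $a>0$. Let $f$ be the density of $Y$, and let $g(y)=\frac1{2a}\int_{y-a}^{y+a}f$. For $|w|\le a$, Cauchy–Schwarz gives
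$$|f(y-w)-g(y)|^2\le\Big(\int_{y-a}^{y+a}|f'|\Big)^2\le2a\,g(y)\int_{y-a}^{y+a}\frac{f'^2}f .$$
Divide by $g(y)$ and integrate to get $\chi^2(f(\cdot-w)\,\|\,g)\le4a^2\mathcal J(Y)$. Finally, $I(W;W+Y)\le\mathbb E\,\mathrm{KL}(f(\cdot-W)\,\|\,g)$, and $\mathrm{KL}\le\chi^2$. ∎

Two proofs use the following *block prior*. Take $s$ disjoint blocks of $N$ coordinates, where $\log N\ge1000$. Let $T$ contain one independent uniform element from each block. Put
$$u=s^{-1/2}\mathbf 1_T,\qquad\gamma=(sN)^{-1/2}.$$

**Lemma 7.** Suppose $\hat u$ is $\mathcal H_n$-measurable, $\|\hat u\|\le1$, and $\mathbb E\langle\hat u,u\rangle\ge1/2$. Then $I(u;\mathcal H_n)\ge\frac1{32}s\log N$.

**Proof.** The set $A=\{k:|\hat u_k|>1/(4\sqrt s)\}$ has at most $16s$ elements. We have $\langle\hat u,u\rangle\le\frac14+\sqrt{|A\cap T|/s}$, so $\mathbb E|A\cap T|\ge s/16$.

Let $T'$ be an independent copy of $T$, and let $A_j$ be the part of $A$ in block $j$. Then
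$$\mathbb EN^{|A\cap T'|}\le\mathbb E\prod_j(1+|A_j|)\le\mathrm e^{16s}.$$
The Donsker–Varadhan inequality, $\mathrm{KL}(P\|P')\ge\mathbb E_P\phi-\log\mathbb E_{P'}\mathrm e^\phi$, now gives $I(u;\mathcal H_n)\ge\frac1{16}s\log N-16s\ge\frac1{32}s\log N$. ∎

### 6.2 The square-root term

Bounds of this form are known up to logarithmic factors [2]. We need one with no such loss and with coordinatewise bounded noise.

**Proposition 8.** $\mathcal R_{\rm ind}(n,S,K)\ge\frac1{36}\min\{n,\sqrt{Sn}\}$.

**Proof.** Let $\omega\in\{\pm1\}^S$ be uniform and put $a=1/(18\sqrt{\max\{n,S\}})$. For $k\le S$, set $\theta_k=a\omega_k$ and $\eta_{t,k}=U_k/\sqrt S$. Set all other coordinates to zero. Write $x'_t$ for the first $S$ coordinates of $x_t$.

By (6) and Lemma 6, with the convention $0/0=0$,
$$I(\omega_k;r_t\mid\omega_{-k},\mathcal H_{t-1})\le4\pi^2a^2S\;\mathbb E\frac{x_{t,k}^2}{\|x'_t\|^2}.$$
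The signs are independent, so
$$\sum_kI(\omega_k;\mathcal H_n)\le\sum_kI(\omega_k;\mathcal H_n\mid\omega_{-k})\le4\pi^2a^2Sn\le S/8 .$$
Pinsker's inequality gives $\mathbb E\|\mathbb E[\omega\mid\mathcal H_n]\|^2\le S/4$. Hence $\mathbb E\langle x'_t,\omega\rangle\le\sqrt S/2$ for every $t\le n$, and $\mathbb ER_n\ge na\sqrt S/2$. ∎

From now on $N=\lfloor K/S\rfloor$. If $\log N<1000$, then $\Lambda\le C$, and Propositions 9 and 10 follow from Proposition 8. We therefore assume $\log N\ge1000$, so that $\log N/\log\log N\asymp\Lambda$. We write $x'$ for the restriction of an action $x$ to the block coordinates.

### 6.3 Linear regret up to time $S\Lambda$

**Proposition 9.** $\mathcal R_{\rm ind}(n,S,K)\ge c\min\{n,S\Lambda\}$.

**Proof.** Use the block prior with $s=S$. On the block coordinates set
$$\theta=u/2,\qquad\eta_{t,k}=\tfrac12(u_kU_k+\gamma U'_k),$$
and set all other coordinates to zero. Given $u$, the noise coordinates are independent. Their bounds $\frac12(u_k+\gamma)$ form a vector of norm at most $1$. We will show that
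$$I(u;\mathcal H_n)\le Cn\log\log N+s.\tag{7}$$

Rounds with $x'_t=0$ carry no information and are skipped. In any other round put $v=x'_t/\|x'_t\|$. The reward is a known multiple of
$$Y=\sum_{k\in T}v_k+\sum_{k\in T}v_kU_k+N^{-1/2}\sum_kv_kU'_k .$$

*Advice.* The advice drives a multiplicative-weights predictor, in the style of [14]. Maintain positive weights $w_k$ on the block coordinates, initially $1/N$. Before the reward is revealed, do the following.

1. Reveal the integer $j$ for which $4^{j-1}<\sum_{k\in T}v_k^2+1/N\le4^j$. It has at most $\log N$ possible values. Put $A_k=2^{-j}v_k$ if $|v_k|\le2^j$, and $A_k=0$ otherwise. Then $|A_k|\le1$ for all $k$, $A_k=2^{-j}v_k$ on $T$, and $\sum_{k\in T}A_k^2\le1$.
2. Replace $w_k$ by $w_k\mathrm e^{-\alpha A_k^2}$, using the least $\alpha\ge0$ for which the new weights satisfy $\sum_kw_kA_k^2\le1$.
3. Put $\hat y=\langle A,w\rangle$ and $d_t=\sum_{k\in T}A_k-\hat y$. Reveal a sign $\xi\in\{\pm1\}$ with $\xi d_t=|d_t|$. Replace $w_k$ by $w_k\mathrm e^{\xi A_k}$.

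The weights and $\hat y$ are functions of the history and the advice. The advice in one round has entropy at most $\log(2\log N)$.

*Total prediction error.* The potential
$$\Phi=\sum_kw_k-\sum_{k\in T}(1+\log w_k)$$
is nonnegative and starts at $s\log N$.

In step 2, its derivative with respect to $\alpha$ is $\sum_{k\in T}A_k^2-\sum_kw_k\mathrm e^{-\alpha A_k^2}A_k^2$. This is nonpositive until the chosen $\alpha$ is reached, so step 2 does not increase $\Phi$.

In step 3, the inequality $\mathrm e^x\le1+x+x^2$ for $|x|\le1$ shows that $\Phi$ increases by at most $1-|d_t|$. Therefore
$$\sum_t|d_t|\le n+s\log N.\tag{8}$$

*Information in the reward.* We have $2^{-j}Y-\hat y=d_t+\zeta$. Given $u$ and the past, $\zeta$ is a linear combination of $U$ variables whose coefficient vector has norm in $(1/2,1]$. So $\mathbb E|\zeta|\le1$, and by (6) the density of $\zeta$ is at most $\pi$.

A real random variable $X$ has differential entropy at most $\log(2\mathrm e\,\mathbb E|X|)$. Together with Jensen's inequality, this shows that the information in the reward, given the past and the advice, is at most
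$$\log\big(2\pi\mathrm e(1+\mathbb E|d_t|)\big)\le\log(2\pi\mathrm e)+\log\log N+\frac{1+\mathbb E|d_t|}{\log N}.$$
Add the entropy of the advice, sum over $t$, and use (8). This proves (7).

*Conclusion.* Suppose $\mathbb ER_n\le n/4$. Then $\hat u=\frac1n\sum_tx'_t$ satisfies the hypotheses of Lemma 7, and (7) forces $n>c_0S\Lambda$ for a universal $c_0>0$. So $\mathbb ER_n>n/4$ whenever $n\le c_0S\Lambda$.

For larger $n$, apply this at time $\lfloor c_0S\Lambda\rfloor$ and use that regret is nondecreasing. If $c_0S\Lambda<1$, use Proposition 8 instead. ∎

### 6.4 The cube-root term

In this construction, one strong coordinate makes exploration expensive. The weak coordinates can be seen only in rare rounds.

**Proposition 10.** For $S\ge2$, $\mathcal R(n,S,K)\ge c\min\{n,\ n^{1/3}(S\Lambda)^{2/3}\}$. For $S=2$, the same bound holds for $\mathcal R_{\rm ind}$.

**Proof.** Use the block prior with $s=S-1$, and give the label $0$ to one coordinate outside the blocks. Let $p\in(0,1]$, to be chosen later, and let $F_t$ be independent Bernoulli$(p)$ variables. Set
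$$\theta=\tfrac12e_0+\tfrac p4u,\qquad\theta+\eta_t=\big(\tfrac12+\tfrac14U_0\big)e_0+\tfrac14F_t(1+U)\,u+\tfrac\gamma4\sum_kU'_ke_k ,$$
where the sum runs over the block coordinates.

The noise has mean zero. It is bounded by $\frac14$ on coordinate $0$ and by $\frac12u_k+\frac\gamma4$ on the blocks, so the instance is admissible. When $s=1$, the noise coordinates are independent given $u$.

*Consequences of small regret.* Write the optimal action as $x^*=x_0^*e_0+\alpha u$. Then $x_0^*\ge0.89$ and $p/4\le\alpha\le p/2$. Since $\|\theta\|\ge1/2$, an action $x$ has regret at least $\frac14\|x-x^*\|^2$.

Suppose that $\mathbb ER_n\le np^2/256$. Then $\sum_t\mathbb E\|x_t-x^*\|^2\le np^2/64$. It follows that
$$\sum_t\mathbb P(x_{t,0}<\tfrac12)\le np^2,\qquad\sum_t\mathbb E\|x'_t\|^2\le np^2.\tag{9}$$

Let $\hat u$ be the projection of $\frac1{n\alpha}\sum_tx'_t$ onto the unit ball. Then $\mathbb E\|\hat u-u\|^2\le1/4$, so $\mathbb E\langle\hat u,u\rangle\ge1/2$. By Lemma 7,
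$$I(u;\mathcal H_n)\ge\tfrac1{32}s\log N.\tag{10}$$

We now bound this information from above. Reveal $F_t$ after $x_t$ is chosen. It is independent of $u$ and of the past, so it carries no information. If $F_t=0$ or $x'_t=0$, the reward carries none either. Two cases remain.

*Case 1: $F_t=1$ and $x_{t,0}\ge1/2$.* The reward depends on $u$ only through $W=\frac14(1+U)\langle x'_t,u\rangle$, and $|W|\le\|x'_t\|/2$. The reward also contains the independent summand $\frac14x_{t,0}U_0$, whose Fisher information is at most $64\pi^2$.

By Lemma 6 and data processing, such a round contributes at most $64\pi^2\|x'_t\|^2$. Since $\mathbb P(F_t=1\mid\mathcal H_{t-1})=p$, (9) bounds the total contribution by $Cnp^3$.

*Case 2: $F_t=1$, $x_{t,0}<1/2$ and $x'_t\ne0$.* Call such a round *active*. By (9), the expected number of active rounds is at most $np^3$.

Put $v=x'_t/\|x'_t\|$ and $\mu=\langle v,u\rangle$. Given the past, the reward is a function of the independent variable $U_0$ and of
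$$Y=(1+U)\mu+\gamma\sum_kv_kU'_k .$$

Define $\operatorname{sc}(z)=\min\{j\in\mathbb Z_{\ge0}:|z|\le2^j\gamma\}$. Maintain a vector $w$, initially $0$, by a perceptron-type rule. In an active round put $d=\langle v,u-w\rangle$. Reveal as advice the sign $\xi\in\{\pm1\}$ of $d$ and the integers
$$j_t=\operatorname{sc}(d),\qquad j'_t=\operatorname{sc}(\mu).$$
If $j_t\ge1$, add $\xi2^{j_t-1}\gamma v$ to $w$. Since $|d|>2^{j_t-1}\gamma$, this decreases $\|u-w\|^2$ by at least $4^{j_t-1}\gamma^2$. Initially $\|u-w\|^2=1$, so
$$\sum_{t\text{ active},\ j_t\ge1}4^{j_t}\le4sN.\tag{11}$$

*Information in an active reward.* Given the past and the advice, $\mathbb EY^2\le C4^{j'_t}\gamma^2$. Given $u$ as well, the density of $Y$ is at most $2/(2^{j'_t}\gamma)$. When $j'_t\ge1$ this follows from the summand $\mu U$, and when $j'_t=0$ it follows from (6). The Gaussian maximum-entropy bound therefore shows that the reward contributes at most $C$.

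*Information in the advice.* Given the past and $j_t=j$, the number $|\mu|$ lies in a known interval of length at most $2^{j+1}\gamma$.

- If the left endpoint is at most $2^{j+1}\gamma$, then $j'_t\le j+2$.
- Otherwise the endpoints differ by a factor of at most $2$, and $j'_t$ has at most two possible values.

In both cases $j'_t$ has at most $j+3$ possible values. Give each possible triple $(\xi,j,j')$ the weight $1/[2(j+1)(j+2)(j+3)]$. These weights sum to at most $1$. So the conditional entropy of the advice is at most the conditional expectation of $\log2+3\log(j_t+3)$.

If $2^{j_t}\le N$, this quantity is at most $C\log\log N$. If $2^{j_t}>N$, then $\log(j_t+3)\le4^{j_t}/N$, and by (11) these logarithms sum to at most $4s$.

*Conclusion.* Adding all contributions,
$$I(u;\mathcal H_n)\le Cnp^3\log\log N+12s .$$
Since $12s\le\frac1{64}s\log N$, comparison with (10) gives $np^3\ge c_1S\Lambda$ for a universal $c_1>0$.

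This is false for $p=\min\{1,(c_1S\Lambda/(2n))^{1/3}\}$. For that choice of $p$ we must therefore have $\mathbb ER_n>np^2/256$, which is the claimed bound. ∎

### 6.5 Proof of Theorem 2

The upper bound is (2) with $\lambda=1$. The independent model is a subclass of the general one, so $\mathcal R_{\rm ind}\le\mathcal R$.

Propositions 8 and 10 give the lower bound on $\mathcal R$.

For $\mathcal R_{\rm ind}$, combine Propositions 8 and 9 with the case $S=2$ of Proposition 10. That case applies because a $2$-sparse vector is $S$-sparse and $\Lambda(K/2)\ge\Lambda(K/S)$. ∎
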